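\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\KK}{\Bbbk}
\newcommand{\TA}{\mathcal{T}_A}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\LQ}{\mathcal{L}_Q}

\title[A short proof of formality for Lie pairs]
{A short proof of the formality and Kontsevich--Duflo type theorems for Lie pairs}
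\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao, Sti\'enon and Xu proved that the polyvector fields and the polydifferential
operators of a Lie pair $(L,A)$ are related by an $L_\infty$ quasi-isomorphism whose
first Taylor coefficient is $\hkr\circ(\td^\nabla_{L/A})^{1/2}$ and is multiplicative
up to homotopy. We give a short derivation of this theorem from Kontsevich's formality
theorem for $\KK^d$. Multiplicativity follows from the compatibility with Lie brackets
in one more dimension. Multiplicativity then forces the Todd cocycle, through a
computation with $2\times2$ matrices. The proof needs neither the homotopy built from
Kontsevich's eye, nor the values of the wheel integrals, nor formality for graded
manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kontsevich's formality theorem \cite{K} promotes the Hochschild--Kostant--Rosenberg map
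of a smooth manifold to an $L_\infty$ quasi-isomorphism. Kontsevich also discovered
that, on a complex manifold, this map must be corrected by the square root of the Todd
class before it respects products, just as symmetrization must be corrected in Duflo's
theorem. Liao, Sti\'enon and Xu \cite{LSX} established a theorem of this kind for every
\emph{Lie pair}, that is, for every inclusion $A\subset L$ of Lie algebroids. Complex
manifolds, foliations and Lie algebra actions all provide examples. Their result is the
following. \textsl{There is an $L_\infty$ quasi-isomorphism from the polyvector fields
of $(L,A)$ to its polydifferential operators whose first Taylor coefficient equals
$\hkr\circ(\td^\nabla_{L/A})^{1/2}$ and is multiplicative up to homotopy.} See
Theorem~\ref{thm:main}. The purpose of this paper is to give a simpler proof.

The case $L=T_M$, $A=0$ is Kontsevich's theorem itself. As in \cite{LSX}, we therefore
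start from his morphism for $\KK^d$ and twist it by a Fedosov connection, following
Dolgushev \cite{D}. This readily produces an $L_\infty$ morphism $\Phi$. The difficulty
lies in two statements about its first Taylor coefficient $\Phi_1$.

The first is that $\Phi_1$ respects products. The known argument was outlined by
Kontsevich \cite[Section~8]{K} and carried out by Manchon--Torossian \cite{MT} and
Mochizuki \cite{Mo}; see \cite{W3} for a far-reaching extension. It introduces a second
family of configuration space integrals, attached to a path in `Kontsevich's eye,' and
analyzes their boundary strata. A further vanishing lemma is needed to globalize the
resulting homotopy.

The second is the explicit formula for $\Phi_1$. In \cite{LSX} it is deduced from the
Kontsevich--Shoikhet theorem for graded manifolds \cite{Sh1}. Calaque and Van den Bergh
\cite{CVdB}, who treat Lie algebroids over ringed sites, deduce it from the weights of
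the wheel graphs. Van den Bergh \cite{VdB} computed these weights through a system of
Stokes recursions. Willwacher \cite{W1} and Torossian (see \cite{VdB}) obtained them
from the quantization of coisotropic submanifolds and Shoikhet's vanishing theorem
\cite{Sh2}.

We replace both arguments by elementary algebra. For the first, adjoin a variable $t$.
The product in $d$ variables is then a component of the bracket in $d+1$ variables:
\[ [t\alpha,\partial_t\wedge\beta]\big|_{t=0}=-\alpha\wedge\beta . \]
The same identity holds for polydifferential operators. Since Kontsevich's formula does
not depend on the dimension, the second Taylor coefficient in dimension $d+1$ supplies
the required homotopy (Proposition~\ref{prop:mult}). For the second, a count of edges
shows that $\Phi_1$ is $\hkr$ composed with a universal series in the traces of the even
powers of the Atiyah cocycle. We determine this series by applying multiplicativity to
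the powers of one constant bivector (Proposition~\ref{prop:formula}).

Several ingredients are borrowed. The reduction to wheels and the reflection that kills
odd wheels go back to \cite{K,Sh1,CVdB}. The passage from the $\hat A$ series to the
Todd series by a derivation is as in \cite{CVdB,LSX}. The identity displayed above is a
case of the K\"unneth formula for Gerstenhaber brackets \cite{LZ}. Universal constants
are fixed by testing on examples in \cite{K,W1,BLT}, and Willwacher \cite{W2} notes that
the even wheel coefficients are the same for all stable formality morphisms. Our example
is modelled on the Casimir element of $\mathfrak{gl}(1|1)$ and on the classical
appearance of the inverse Todd series in the Koszul complex \cite{MQ}. To our knowledge,
the proofs of Propositions~\ref{prop:mult} and~\ref{prop:formula} are new.

Apart from standard homological algebra, we quote only Kontsevich's local theorem
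(Theorem~\ref{thm:K}) and the constructions recalled in the Appendix, which
\emph{define} the two $L_\infty$ structures. No result of \cite{LSX} is used.

\subsection*{Terminology and notations}

\subsubsection*{Gradings}
The field $\KK$ is $\mathbb R$ or $\mathbb C$, and $R=C^\infty(M,\KK)$. The \emph{arity}
of a $k$-vector field or of a $k$-differential operator is $k$. When its coefficients
are $p$-forms, its degree is $p+k$. Products have degree $0$ and brackets have degree
$-1$, so that all Lie and $L_\infty$ structures live on the spaces shifted by one. All
operations are extended to form coefficients by the Koszul rule.

\subsubsection*{Operations}
The cup product $\smile$ is the concatenation of tensors. The Hochschild differential
$d_H$ is the derivation of $\smile$ that vanishes in arity $0$ and is given in arity $1$
by $d_HP=\id\otimes P-\Delta P+P\otimes\id$. We set
\[ \hkr(X_1\wedge\dots\wedge X_k)
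=\frac1{k!}\sum_{s\in S_k}\sgn(s)\,X_{s(1)}\otimes\dots\otimes X_{s(k)} . \]
For operators $D$ and $E$ of arities $k$ and $l$, the Gerstenhaber bracket is
\begin{equation}\label{eq:G}
[D,E]=D\circ E-(-1)^{(k-1)(l-1)}E\circ D,\qquad
D\circ E=\sum_{i=1}^k(-1)^{(k-i)(l-1)}D\circ_iE ,
\end{equation}
where $\circ_i$ is insertion in the $i$-th slot. With these signs, $d_H$ is the bracket
with the multiplication. For the Schouten bracket, $[\alpha,-]$ is a left derivation and
$[f,-]=-\iota_{df}$ for every function $f$.

\subsubsection*{Contraction}
For vector bundles $L$ and $B$, the algebra $\Lambda(L^\vee\oplus B^\vee)$ acts on
$\Lambda L^\vee\otimes\Lambda B$. Elements of $L^\vee$ act by left multiplication and
elements of $B^\vee$ by interior product. We call this action contraction.

\subsubsection*{Homotopy}
The symbol $\simeq$ denotes chain homotopy. A chain map $F$ between dg algebras is
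\emph{multiplicative up to homotopy} if $F(\alpha\beta)\simeq F(\alpha)F(\beta)$, both
sides being regarded as chain maps in $\alpha\otimes\beta$.

\section{Preliminaries}

\subsection{Polyvector fields and polydifferential operators of a Lie pair}

Let $(L,A)$ be a Lie pair over $M$, and let $q\colon L\to B=L/A$ be the projection. The
Lie algebroid $A$ acts on $B$ by the Bott connection $\nabla_aq(l)=q[a,l]$. It acts by
left multiplication on the $R$-coalgebra
$\mathcal U_{L/A}=\mathcal U(L)/\mathcal U(L)\Gamma(A)$, which contains $\Gamma(B)$. Set
\[ \TA=\Gamma(\Lambda A^\vee\otimes\Lambda B),\qquad
\DA=\Gamma(\Lambda A^\vee)\otimes_R\bigoplus_{k\geqslant0}\mathcal U_{L/A}^{\otimes_Rk}. \]
These are dg algebras. The differential of $\TA$ is the Chevalley--Eilenberg
differential $d_A$, and that of $\DA$ is $d_A+d_H$. In \cite{LSX} they are denoted
$\operatorname{tot}(\Gamma(\Lambda^\bullet A^\vee)\otimes_R\mathcal T^\bullet_{\rm poly})$
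and
$\operatorname{tot}(\Gamma(\Lambda^\bullet A^\vee)\otimes_R\mathcal D^\bullet_{\rm poly})$.

Fix a splitting of $q$ and an $L$-connection $\nabla$ on $B$ that is torsion-free,
meaning that $\nabla_lq(l')-\nabla_{l'}q(l)=q[l,l']$. These data determine the
$L_\infty$ structures on $\TA$ and $\DA$; see the Appendix.

\subsection{Atiyah and Todd cocycles of a Lie pair}

Let $R^\nabla$ be the curvature of $\nabla$. The Atiyah cocycle \cite{CSX} is the section
$R^\nabla_{1,1}$ of $A^\vee\otimes B^\vee\otimes\End B$ given by
$R^\nabla_{1,1}(a,q(l))=R^\nabla(a,l)$. We view it as a matrix whose entries are even
elements of $\Lambda(A^\vee\oplus B^\vee)$. The Todd cocycle is
\[ \td^\nabla_{L/A}=\det\frac{R^\nabla_{1,1}}{1-e^{-R^\nabla_{1,1}}} , \]
and its cohomology class is the Todd class $\Td_{L/A}$.

\subsection{Formal flat connections}\label{sec:flat}

Our two main arguments require some freedom in the choice of the data. So let $L$ be any
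Lie algebroid and $B$ any vector bundle over $M$. A local frame $(\partial_i)$ of $B$
determines fibre coordinates $(x^i)$. A \emph{formal flat connection} is a derivation
$Q$ of $\Gamma(\Lambda L^\vee\otimes\hat SB^\vee)$ with $Q^2=0$ that has the local form
\[ Q=d_L+\omega,\qquad \omega=\sum_k\omega^k\partial_k,\qquad
\omega^k\in\Gamma(L^\vee)[[x]] . \]
The condition $Q^2=0$ is the Maurer--Cartan equation
\begin{equation}\label{eq:MC}
d_L\omega^k+\sum_l\omega^l\wedge\partial_l\omega^k=0 .
\end{equation}
Under a change of frame, $\omega$ is transformed by the linear change of coordinates, and
a \emph{linear} vector field with coefficients in $L^\vee$ is added to it.

The fibrewise polyvector fields and polydifferential operators
\[ \TT=\Gamma(\Lambda L^\vee\otimes\hat SB^\vee\otimes\Lambda B),\qquad
\DD=\bigoplus_{k\geqslant0}\Gamma\big(\Lambda L^\vee\otimes\hat SB^\vee\otimes(SB)^{\otimes k}\big) \]
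are both dg algebras and dg Lie algebras. Their differentials are $\LQ$ and $d_H+\LQ$
respectively, where locally $\LQ=d_L+[\omega,-]$.

Second derivatives annihilate linear vector fields. Hence the matrix
\[ \At^k_j=\sum_i(\partial_i\partial_j\omega^k)\,dx^i \]
defines a global section of $L^\vee\otimes\hat SB^\vee\otimes B^\vee\otimes\End B$. Put
\[ p_n=\tr(\At^n),\qquad
\hat A_Q=\det\frac{\At}{e^{\At/2}-e^{-\At/2}},\qquad
\td_Q=\det\frac{\At}{1-e^{-\At}}=e^{p_1/2}\hat A_Q . \]
These elements act on $\TT$ by contraction.

For a Lie pair, the relevant example is the Fedosov connection of
Theorem~\ref{thm:Fedosov}. Let $\sigma$ denote the operation of setting $x=0$ and
restricting forms from $L$ to $A$.

\begin{lemma}\label{lem:At}
For the Fedosov connection, $\sigma(\At)=R^\nabla_{1,1}$. Consequently
$\sigma(\td_Q)=\td^\nabla_{L/A}$.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:Fedosov} into \eqref{eq:MC}. The coefficient of $x^j$ gives
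\[ d_L\varpi^k_j+\sum_l\varpi^k_l\wedge\varpi^l_j=\sum_iC^k_{ij}\wedge q^i . \]
The left side is the matrix of $R^\nabla$. The forms $q^i$ vanish on $A$, so
$R^\nabla(a,l)^k_j=\sum_iC^k_{ij}(a)\,q^i(l)$ for $a\in A$ and $l\in L$. Finally,
$C^k_{ij}$ is the value of $\partial_i\partial_j\omega^k$ at $x=0$.
\end{proof}

\section{Formality theorem for Lie pairs}

\subsection{Statements of the main theorems}

\begin{theorem}[Formality theorem for Lie pairs \cite{LSX}]\label{thm:main}
For every Lie pair $(L,A)$, there is an $L_\infty$ quasi-isomorphism
$\mathcal I\colon\TA\to\DA$ such that
\begin{enumerate}
\item $\mathcal I_1$ is multiplicative up to homotopy;
\item $\mathcal I_1=\hkr\circ(\td^\nabla_{L/A})^{1/2}$, where the Todd cocycle acts by
contraction.
\end{enumerate}
\end{theorem}

The first Taylor coefficient of an $L_\infty$ morphism respects brackets in cohomology.
The next theorem is therefore a direct consequence.

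\begin{theorem}[Kontsevich--Duflo type theorem for Lie pairs \cite{LSX}]\label{thm:KD}
The map $\hkr\circ\Td_{L/A}^{1/2}\colon H(\TA)\to H(\DA)$ is an isomorphism of
Gerstenhaber algebras.
\end{theorem}

We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:flat}
For every formal flat connection $(L,B,Q)$, there is an $L_\infty$ morphism
$\Psi\colon\TT\to\DD$ such that $\Psi_1=\hkr\circ\td_Q^{1/2}$ and $\Psi_1$ is
multiplicative up to homotopy.
\end{theorem}

\subsection{Kontsevich's morphism and its twist}

\begin{theorem}[Kontsevich {\cite[Sections 6 and 7]{K}}]\label{thm:K}
For every $d$, there is an $L_\infty$ morphism $U$ from the polyvector fields to the
polydifferential operators of $\KK[[x^1,\dots,x^d]]$ with $U_1=\hkr$. Its Taylor
coefficients $U_n=\sum_GW_GU_G$ have the following properties.
\begin{enumerate}
\item[(K1)] The sum runs over directed graphs $G$ with $n$ aerial vertices,
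$m\geqslant0$ terrestrial vertices and $2n+m-2$ edges. Every edge starts at an aerial
vertex. There are no loops, and no two edges have the same source and the same target.
To form $U_G(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)$, place the $\gamma_i$ and the
$f_i$ at the vertices, let each edge use one index of its source to differentiate its
target, and multiply. The result is zero unless the arity of each $\gamma_i$ is the
number of edges leaving its vertex. In particular, $U$ is $GL_d$-equivariant.
\item[(K2)] The weight $W_G$ does not depend on $d$. Up to a sign and a normalizing
factor, it is the integral of $\bigwedge_{z\to w}d\arg\frac{w-z}{w-\bar z}$ over the
configurations of the aerial vertices in the upper half-plane and of the ordered
terrestrial vertices on $\mathbb R$, modulo the maps $z\mapsto az+b$ with $a>0$ and
$b\in\mathbb R$.
\item[(K3)] For $n\geqslant2$, $U_n$ vanishes when all its arguments are vector fields.
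\item[(K4)] For $n\geqslant2$, $W_G=0$ if some aerial vertex has exactly one outgoing
edge and at most one incoming edge. In particular, $U_n$ vanishes when one of its
arguments is a linear vector field.
\end{enumerate}
\end{theorem}

The signs of the individual weights depend on conventions \cite{AMM}. They will play no
role.

Let $(L,B,Q)$ be a formal flat connection. In a local frame of $B$, extend $U$
multilinearly over $\Gamma(\Lambda L^\vee)$ and set
\begin{equation}\label{eq:Phi}
\Phi_n(\gamma_1,\dots,\gamma_n)
=\sum_{j\geqslant0}\frac1{j!}\,
U_{j+n}(\underbrace{\omega,\dots,\omega}_{j},\gamma_1,\dots,\gamma_n).
\end{equation}
The sum is finite because $\omega$ is a $1$-form. This is the standard twist of an
$L_\infty$ morphism by a Maurer--Cartan element \cite{D,Y}. It is an $L_\infty$ morphism
from the source twisted by $\omega$ to the target twisted by
$\sum_{j\geqslant1}\frac1{j!}U_j(\omega,\dots,\omega)$, and the latter element is
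$\omega$ by (K3). By equivariance and (K4), formula \eqref{eq:Phi} does not depend on the
frame. We thus have a globally defined $L_\infty$ morphism $\Phi\colon\TT\to\DD$. In
particular, the relation of order two says that
\begin{equation}\label{eq:two}
\Phi_1[\alpha,\beta]\simeq[\Phi_1\alpha,\Phi_1\beta],
\qquad\text{with homotopy }\pm\Phi_2 .
\end{equation}

\begin{lemma}\label{lem:shape}
There is a power series $\mathsf J$ with constant term $1$, independent of $(L,B,Q)$,
such that $\Phi_1=\hkr\circ J$ with $J=\mathsf J(p_2,p_4,p_6,\dots)$.
\end{lemma}

\begin{proof}
Let $\gamma$ have arity $k$, and consider a graph with $m$ terrestrial vertices that
contributes to $U_{j+1}(\omega,\dots,\omega,\gamma)$. It has $j+k=2j+m$ edges, so
$k=j+m$. Hence $\gamma$ sends exactly one edge to every other vertex. By (K4), each
$\omega$ receives a second edge, which must come from another $\omega$. Only $j$ such
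edges exist, so they form disjoint cycles, of lengths $n_1,\dots,n_r$ say. The operator
of this graph is a universal multiple of $\hkr(p_{n_1}\cdots p_{n_r}\gamma)$. Thus
$\Phi_1=\hkr\circ F$, where the component of $F$ with values in arity $m$ is contraction
by a universal series in the $p_n$, which may a priori depend on $m$. Let $J$ be the
series for $m=0$.

When $m=0$, place $\gamma$ at $\sqrt{-1}$ and apply $z\mapsto-\bar z$ to the points of
one cycle, of length $n$. This changes the sign of $2n$ of the $1$-forms in (K2), and it
multiplies the orientation by $(-1)^n$. So the weight vanishes if $n$ is odd, and $J$
involves only $p_2,p_4,\dots$

It remains to show that $F=J$. If $f$ has arity $0$, then $\Phi_1f=f$ by the above.
Moreover $\Phi_2(f,\gamma)=0$. Indeed, a contributing graph would have $j+k=2j+m+2$
edges, so $\gamma$ would send $j+m+2$ edges to the $j+m+1$ other vertices. By
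\eqref{eq:two}, $\Phi_1$ therefore commutes with $[x^i,-]$. So does $\hkr$, which is the
case $\omega=0$. Consequently $F-J$ commutes with every $\iota_{dx^i}$. Its component
with values in arity $0$ vanishes, and applying $m$ interior products shows that its
component with values in arity $m$ vanishes too.
\end{proof}

Since $\Phi_1$ and $\hkr$ are chain maps and $\hkr$ is injective, $J$ commutes with $\LQ$.

\subsection{Multiplicativity}

\begin{proposition}\label{prop:mult}
The map $\Phi_1$ is multiplicative up to homotopy.
\end{proposition}

\begin{proof}
Add a trivial line bundle to $B$, with fibre coordinate $t$, and extend $Q$ by $Qt=0$.
We use primes for the objects attached to this new formal flat connection. We regard
$\TT\subset\TT'$ and $\DD\subset\DD'$ as the elements that involve neither $t$ nor
$\partial_t$. Let $\rho\colon\TT'\to\TT$ and $\rho\colon\DD'\to\DD$ be the chain maps
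that restrict to arguments independent of $t$ and then set $t=0$. Since
$\At'=\At\oplus0$, Lemma~\ref{lem:shape} gives $\Phi_1'=\hkr\circ J$ with the same $J$.
Hence, for $\alpha,\beta\in\TT$,
\begin{equation}\label{eq:stable}
\rho\,\Phi_1'=\Phi_1\rho,\qquad
\Phi_1'(t\alpha)=t\,\Phi_1\alpha,\qquad
\Phi_1'(\partial_t\wedge\beta)=\hkr(\partial_t\wedge J\beta).
\end{equation}

Next, for $\alpha,\beta\in\TT$ and $D,E\in\DD$, we have
\begin{equation}\label{eq:product}
\rho[t\alpha,\partial_t\wedge\beta]=-\alpha\wedge\beta,\qquad
\rho[tD,\partial_t\smile E]=-D\smile E .
\end{equation}
The first identity is the Leibniz rule together with $[t\alpha,\partial_t]=-\alpha$. In
the second, the only term of \eqref{eq:G} that survives $\rho$ is the insertion of $tD$
into the first slot of $\partial_t\smile E$. For arities $k$ and $l$, its sign is
$-(-1)^{(k-1)l}(-1)^{l(k-1)}=-1$. Form coefficients produce the same Koszul sign on both
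sides.

Finally, we claim that
\begin{equation}\label{eq:shuffle}
\hkr(\partial_t\wedge\beta)\simeq\partial_t\smile\hkr\beta .
\end{equation}
Let $\beta$ have arity $k$, omit its form coefficient, and put $E=\hkr\beta$. Let $s_iE$
be obtained by inserting $\partial_t$ after the $i$-th tensor factor of $E$, and $\mu_iE$
by composing the $i$-th factor with $\partial_t$. Then
\[ \hkr(\partial_t\wedge\beta)=\frac1{k+1}\sum_{i=0}^k(-1)^is_iE,\qquad
d_H\mu_iE=(-1)^is_iE-(-1)^{i-1}s_{i-1}E . \]
The second formula holds because the factors of $E$ are vector fields $X$, for which
$d_HX=0$ and $d_H(X\partial_t)=-X\otimes\partial_t-\partial_t\otimes X$. Since
$s_0E=\partial_t\smile E$, the two sides of \eqref{eq:shuffle} differ by $d_HK\beta$,
where
\[ K\beta=\frac1{k+1}\sum_{1\leqslant l\leqslant i\leqslant k}\mu_lE . \]
Extend $K$ linearly over forms. It commutes with $\LQ$ because $\partial_t$ commutes with
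$Q$. Thus $d_HK=(d_H+\LQ)K-K\LQ$, which proves \eqref{eq:shuffle}.

We now combine these facts:
\begin{align*}
\Phi_1(\alpha\wedge\beta)
&=-\rho\,\Phi_1'[t\alpha,\partial_t\wedge\beta]
&&\text{by \eqref{eq:product} and \eqref{eq:stable}}\\
&\simeq-\rho\,[t\,\Phi_1\alpha,\hkr(\partial_t\wedge J\beta)]
&&\text{by \eqref{eq:two} for $\Phi'$, and \eqref{eq:stable}}\\
&\simeq-\rho\,[t\,\Phi_1\alpha,\partial_t\smile\Phi_1\beta]
&&\text{by \eqref{eq:shuffle}}\\
&=\Phi_1\alpha\smile\Phi_1\beta
&&\text{by \eqref{eq:product}.}\qedhere
\end{align*}
\end{proof}

\subsection{Identification of $\Phi_1$}

\begin{proposition}\label{prop:formula}
For every formal flat connection, $\Phi_1=\hkr\circ\hat A_Q^{1/2}$.
\end{proposition}

\begin{proof}
The series $\mathsf J$ is universal, so we may compute it on examples. Fix $N\geqslant1$.

\emph{Step 1: a connection with a closed bivector.}
Let $M$ be a point and $L$ an abelian Lie algebra, with $\Lambda L^\vee$ the exterior
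algebra $\Lambda$ on generators $\xi_i,\eta_i$ ($1\leqslant i\leqslant N$). Let $B$ have
coordinates $u,v,y^i,z^i$. Set
\begin{gather*}
X_i=y^i(u\partial_u-v\partial_v)+uv\,\partial_{z^i},\qquad \omega=\sum_i\xi_iX_i,\\
\pi=\pi_0+\partial_v\wedge\partial_u,\qquad
\pi_0=\sum_i\partial_{y^i}\wedge\partial_{z^i}.
\end{gather*}
The $X_i$ commute with each other, so $Q=\omega$ is a formal flat connection. They are
the Hamiltonian vector fields of the functions $y^iuv$ for $\pi$, so $\LQ\pi=0$.

With the coordinates ordered as $y,u,v,z$, the matrix $\At$ is triangular. Its nonzero
diagonal entries are $h$ and $-h$, where $h=\sum_i\xi_i\,dy^i$. Hence $p_{2n}=2h^{2n}$.
Contraction by $h$ is an even derivation. It sends $\pi$ to
$Z=\sum_i\xi_i\partial_{z^i}$, and it sends $Z$ to $0$. Therefore
\begin{equation}\label{eq:h}
p_{2n}\pi=0,\qquad h^ne^\pi=Z^ne^\pi ,
\end{equation}
where $e^\pi$, a finite sum, is the exponential for the wedge product.

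\emph{Step 2: an algebra morphism that annihilates coboundaries.}
In the superalgebra $\End(\KK^{1|1})$, take the odd matrix units $\psi_+=E_{21}$ and
$\psi_-=E_{12}$, and the even one $\nu=E_{22}$. Then $[\nu,\psi_\pm]=\pm\psi_\pm$ and
$\psi_+\psi_-+\psi_-\psi_+=1$. Put
\[ a=\sum_i\xi_iy^i,\qquad b=\sum_i\eta_iz^i,\qquad \kappa=\sum_i\xi_i\eta_i,\qquad
\theta=b-a\nu+u\psi_+-\kappa v\psi_- . \]
Thus $\theta$ is an odd function on $B$ with values in the graded tensor product
$\mathcal E=\Lambda\otimes\End(\KK^{1|1})$, and $\theta(0)=0$. From $\omega(a)=0$,
$\omega(b)=\kappa uv$, $\omega(u)=au$ and $\omega(v)=-av$ we get
\begin{equation}\label{eq:theta}
\omega(\theta)=\kappa uv+au\psi_++a\kappa v\psi_-=-\theta^2 .
\end{equation}
Define a $\Lambda$-linear morphism of superalgebras $\chi\colon\DD\to\mathcal E$ by
\[ \chi(f)=f(0),\qquad
\chi(P_1\otimes\dots\otimes P_k)=(P_1\theta)(0)\cdots(P_k\theta)(0), \]
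for functions $f$ and differential operators $P_i$. We claim that
$\chi\circ(d_H+\LQ)=0$. It suffices to check this on the generators $f$ and $P$. Since
$\omega$ and $\theta$ vanish at the origin, we have
\[ \chi(\LQ f)=0,\qquad \chi(d_HP)=-P(\theta^2)(0),\qquad
\chi(\LQ P)=-P\big(\omega(\theta)\big)(0), \]
and the claim follows from \eqref{eq:theta}.

\emph{Step 3: the values of $\bar\chi=\chi\circ\hkr$.}
On a wedge product of coordinate vector fields, $\bar\chi$ is the graded symmetrization
of the product of the elements
\[ \chi(\partial_{y^i})=-\xi_i\nu,\qquad \chi(\partial_{z^i})=\eta_i,\qquad
\chi(\partial_u)=\psi_+,\qquad \chi(\partial_v)=-\kappa\psi_- . \]
The $\xi_i$ and $\eta_i$ are graded central and can be taken out of the symmetrization.
So each factor $Z$ contributes the scalar $\kappa$, and each factor $\pi_0$ contributes
one even letter $-\kappa\nu$. In particular,
\begin{equation}\label{eq:casimir}
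\bar\chi(\pi)=-\kappa\nu-\frac\kappa2(\psi_-\psi_+-\psi_+\psi_-)=-\frac\kappa2 .
\end{equation}
Let $\langle-\rangle\colon\mathcal E\to\Lambda$ be the $(1,1)$ matrix entry. Then
$\langle\bar\chi(\pi_0^n)\rangle=0$ for $n\geqslant1$. Among the $(n+2)!$ orderings of
$\psi_-$, $\psi_+$ and $n$ letters $\nu$, only the $n!$ that spell $\psi_-\nu^n\psi_+$
have a nonzero $(1,1)$ entry, and this entry is $1$. Since
$e^\pi=e^{\pi_0}(1+\partial_v\wedge\partial_u)$, we obtain
\begin{equation}\label{eq:todd}
\langle\bar\chi(e^\pi)\rangle=1+\sum_{n\geqslant0}\frac{(-\kappa)^{n+1}}{(n+2)!}
=\frac{1-e^{-\kappa}}{\kappa},
\end{equation}
the last expression being read as a power series in $\kappa$.

\emph{Step 4: conclusion.}
Take the direct sum of $N$ copies of the example, indexed by $s$, each with its own
variables $\xi$ and $\eta$. Put $\omega=\sum\omega_s$, $\pi=\sum\pi_s$ and
$\theta=\sum\theta_s$, the last with values in the graded tensor product of the
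$\mathcal E_s$. Let $\langle-\rangle$ be the tensor product of the $(1,1)$ entries.
Distinct $\theta_s$ anticommute, so Step~2 still applies. Letters from distinct copies
graded-commute, so $\bar\chi(\prod_s\gamma_s)=\prod_s\bar\chi(\gamma_s)$ whenever
$\gamma_s$ is a constant polyvector field of the $s$-th copy. Also
$p_{2n}=2\sum_sh_s^{2n}$.

As $\pi$ is closed, Proposition~\ref{prop:mult} shows that
$\Phi_1(\pi^n)-(\Phi_1\pi)^n$ is a coboundary for every $n$. Hence
\[ \chi(\Phi_1e^\pi)=\exp\chi(\Phi_1\pi). \]
By \eqref{eq:h}, $\Phi_1\pi=\hkr\pi$, so the right side is $\prod_se^{-\kappa_s/2}$ by
\eqref{eq:casimir}. The left side is $\bar\chi(Je^\pi)$. Applying $\langle-\rangle$ and
using \eqref{eq:h} and \eqref{eq:todd}, we find
\[ \mathsf J\Big(2\sum_s\kappa_s^2,\,2\sum_s\kappa_s^4,\dots\Big)
\prod_s\frac{1-e^{-\kappa_s}}{\kappa_s}=\prod_se^{-\kappa_s/2}, \]
that is,
\[ \mathsf J\Big(2\sum_s\kappa_s^2,\,2\sum_s\kappa_s^4,\dots\Big)
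=\prod_s\frac{\kappa_s}{e^{\kappa_s/2}-e^{-\kappa_s/2}} . \]
Write $\log\frac{x}{e^{x/2}-e^{-x/2}}=\sum_{n\geqslant1}c_nx^{2n}$, so that
$\hat A_Q^{1/2}=\exp(\frac12\sum_nc_np_{2n})$. Under the substitution
$p_{2n}\mapsto2\sum_s\kappa_s^{2n}$, this series takes the same value as $\mathsf J$. The
only relations among $\kappa_1,\dots,\kappa_N$ are $\kappa_s^{N+1}=0$, so the monomials
of degree at most $N$ in their power sums are linearly independent. The two series
therefore agree up to degree $N$, where $p_{2n}$ has degree $2n$. Since $N$ is arbitrary,
they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

Locally, let $g=\sum_k\partial_k\omega^k$. Then $p_1=\sum_i(\partial_ig)\,dx^i$, so
contraction by $p_1$ is the operator $-[g,-]$. This is a derivation of both the product
and the bracket of $\TT$. Apply $\partial_k$ to \eqref{eq:MC} and sum over $k$. The term
$\sum_{k,l}\partial_k\omega^l\wedge\partial_l\omega^k$ vanishes by antisymmetry, which
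leaves $\LQ g=0$. So contraction by $p_1$ also commutes with $\LQ$. It is nilpotent,
because it raises the form degree. Hence $e^{p_1/4}$ is an automorphism of $\TT$, both as
a dg algebra and as a dg Lie algebra.

Set $\Psi=\Phi\circ e^{p_1/4}$. Then $\Psi_1$ is multiplicative up to homotopy by
Proposition~\ref{prop:mult}, and Proposition~\ref{prop:formula} gives
\[ \Psi_1=\hkr\circ\hat A_Q^{1/2}e^{p_1/4}=\hkr\circ\td_Q^{1/2}. \]
This proves Theorem~\ref{thm:flat}.

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:flat} to the Fedosov connection of $(L,A)$. Let
$T\colon\TA\to\TT$ and $\Sigma\colon\DD\to\DA$ be the $L_\infty$ morphisms given by
homotopy transfer, with first Taylor coefficients $\tau$ and $\sigma$; see the Appendix.
Define
\[ \mathcal I=\Sigma\circ\Psi\circ T . \]
By their formulas, the maps $\sigma$ respect products and contractions and commute with
$\hkr$. So Lemma~\ref{lem:At} gives
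$\sigma\Psi_1=\hkr\circ(\td^\nabla_{L/A})^{1/2}\circ\sigma$. Since $\sigma\tau=\id$, it
follows that
\[ \mathcal I_1=\sigma\Psi_1\tau=\hkr\circ(\td^\nabla_{L/A})^{1/2}
\qquad\text{and}\qquad \mathcal I_1\sigma=\sigma\Psi_1 . \]
This proves (2). Property (1) follows from
\[ \mathcal I_1(\alpha\wedge\beta)=\sigma\Psi_1(\tau\alpha\wedge\tau\beta)
\simeq\sigma(\Psi_1\tau\alpha\smile\Psi_1\tau\beta)
=\mathcal I_1\alpha\smile\mathcal I_1\beta . \]

It remains to see that $\mathcal I_1$ is a quasi-isomorphism. Filter $\TA$ and $\DA$ by
form degree. These filtrations are finite. On the associated graded complexes, $d_A$
disappears and $\mathcal I_1$ becomes $\hkr$. By Theorem~\ref{thm:Fedosov}(2), this map
is obtained from
\[ \hkr\colon(\Lambda B,0)\to\Big(\bigoplus_k(SB)^{\otimes k},d_H\Big) \]
by tensoring with $\Lambda A^\vee$ and taking sections. In each polynomial degree, the
cone of the displayed map is a bounded below complex of vector bundles of finite rank.
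It is exact on every fibre by the classical Hochschild--Kostant--Rosenberg theorem, so it
is split exact. Hence $\mathcal I_1$ is a quasi-isomorphism, and the proof is complete.

\section{Applications}

The consequences drawn in \cite[Section~3]{LSX} are specializations of
Theorems~\ref{thm:main} and~\ref{thm:KD}, so they inherit the present proof. They concern
pairs of Lie algebras, the pair $(T_M,T_{\mathcal F})$ of a regular foliation, the pair
attached to a $\mathfrak g$-manifold, and the pair $(T_X\otimes\mathbb C,T_X^{0,1})$ of a
complex manifold. In the last case, $\TA$ and $\DA$ are the Dolbeault complexes of
holomorphic polyvector fields and polydifferential operators, with their usual brackets
\cite{BSX}. We recover the theorem of Kontsevich and Calaque--Van den Bergh.

\begin{corollary}[\cite{K,CVdB}]
For every complex manifold $X$, the map
$\hkr\circ\Td_X^{1/2}\colon H^\bullet(X,\Lambda^\bullet T_X)\to HH^\bullet(X)$ is an
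isomorphism of Gerstenhaber algebras.
\end{corollary}

\begin{remark}
A recent version of these theorems for dg manifolds \cite{LSX2} also covers Hochschild
chains. We make no claim about that setting.
\end{remark}

\appendix

\section{Fedosov resolutions of a Lie pair}

We recall the definition of the $L_\infty$ structures in Theorem~\ref{thm:main}. Let
$(L,A)$ be a Lie pair, equipped with a splitting of $q\colon L\to B$ and a torsion-free
$L$-connection $\nabla$ on $B$. In a local frame of $B$, define $1$-forms $q^k$ and
$\varpi^k_j$ by $q(l)=\sum_kq^k(l)\partial_k$ and
$\nabla_l\partial_j=\sum_k\varpi^k_j(l)\partial_k$.

\begin{theorem}\label{thm:Fedosov}
These data determine the following objects.
\begin{enumerate}
\item \textup{\cite{SX}} A formal flat connection $Q$ on $B$, called the Fedosov
connection. Its local form is
\begin{equation}\label{eq:Fedosov}
\omega^k=-q^k-\sum_j\varpi^k_jx^j+\frac12\sum_{i,j}C^k_{ij}x^ix^j+O(x^3)
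\end{equation}
for some $1$-forms $C^k_{ij}=C^k_{ji}$.
\item \textup{\cite{LGSX}} An isomorphism of $R$-coalgebras
$\pbw\colon\Gamma(SB)\to\mathcal U_{L/A}$ that is the identity on $R\oplus\Gamma(B)$.
\item \textup{\cite{BSX}} Deformation retractions of the complex $\TT$ onto $\TA$ and of
the complex $\DD$ onto $\DA$, with inclusions $\tau$ and projections $\sigma$ satisfying
$\sigma\tau=\id$. The projections set $x=0$ in the coefficients and restrict forms to
$A$. In the case of $\DD$, the projection also applies $\pbw$ to each tensor factor.
\end{enumerate}
\end{theorem}

The $L_\infty$ structures on $\TA$ and $\DA$ are, by definition, those transferred from
the dg Lie algebras $\TT$ and $\DD$ along these retractions. The homotopy transfer
theorem \cite{Be} also extends each $\tau$ and each $\sigma$ to an $L_\infty$ morphism,
of which it is the first Taylor coefficient. Other choices of splitting and connection
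change the structures by $L_\infty$ isomorphisms whose first Taylor coefficient is the
identity \cite{BSX}. Theorem~\ref{thm:main} therefore holds whichever choices are used to
define them.

\end{document}
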